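# A Short Proof of Universal Minimax Optimality in Hypothesis Testing with Training Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider testing a known distribution against a composite alternative, given a training sequence drawn from the alternative. Bell and Kochman showed that in a locally asymptotically normal model, a single test is asymptotically minimax at every distance from the null. Its acceptance region is a ball shifted by the training data. We give a short proof of their theorem, based on a pointwise Neyman-Pearson inequality, a change of measure and the triangle inequality. The proof uses no Bessel functions, no approximation of chi-square quantiles and no representation theorem, and it treats the cases with and without training together. We also clarify which notion of efficient estimation the test requires.

## I. INTRODUCTION

A binary hypothesis test trades false alarms against missed detections. If both distributions are known, the Neyman-Pearson lemma settles this tradeoff. Suppose instead that only the null is known, and that we are given a labeled sample from the alternative. The basic example is the normal location problem (NLP). We observe $Y\sim\mathcal N_k(0,I)$ under $\mathcal H_0$ and $Y\sim\mathcal N_k(\mu,I)$ under $\mathcal H_1$, with $\mu\ne0$ unknown. In both cases we also observe an independent training vector $X\sim\mathcal N_k(\mu,I/\rho)$.

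Bell and Kochman [1] proposed to accept $\mathcal H_0$ when

$$\|\rho x+y\|<t(\rho x),\tag{1}$$

where the radius gives the prescribed false-alarm probability for each $x$. Their main result [1, Theorem 2] concerns locally asymptotically normal (LAN) models. It says that (1), applied to efficient estimates of the parameter, is *asymptotically universal minimax* (AUMM). That is, it is asymptotically minimax over the alternatives at local distance at least $d$ from the null, for all $d$ at once.

Most of the work in their proof lies in three places:

- The NLP is solved by computing a Bayesian likelihood ratio through the von Mises-Fisher distribution, and differentiating it with a Bessel recurrence [1, Lemmas 1 and 5].
- The lower bound passes through LAN for a product model, the asymptotic representation theorem for tests, and a chain of equivalent normal models [1, Lemmas 4 and 7]. A further limit is taken for $\rho=0$.
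- Distant alternatives are handled by a normal approximation to non-central $\chi^2$ quantiles [1, Lemma 6].

### A. The Simplified Argument

For the NLP, we take as reference measure the one under which *both* observations are centered. The likelihood ratio, averaged over a sphere, is then an average of hyperbolic cosines in $\|\rho x+y\|$. It is plainly monotone, and its value is never needed.

For the lower bound, we take one weak limit of the decision jointly with the two normalized scores, and change measure in that limit. Since the training score is retained, the constraint on the conditional false-alarm probability passes directly to the limit. We never divide by $\rho$ in this step, so it covers $\rho=0$.

For distant alternatives, the bound $t(a)\le\|a\|+t(0)$ suffices. This is the triangle inequality.

### B. Further Results

The argument proves two facts that [1] uses without proof: the optimal error is monotone in $d$, and the limiting test inherits the *conditional* significance level. It also shows that the level of the optimal test holds uniformly over training sequences.

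One definition needs care. In [1], efficiency of an estimator is defined by its limit law under the null, while the proof uses the usual notion, which includes local alternatives. We work with the usual notion. Section V-C shows that this loses no generality: under the literal hypotheses of [1], estimators of the required kind always exist. It also shows that the null limit law alone does not make the test optimal.

### C. Related Work

The criterion, the test and the theorem are due to Bell and Kochman [1], who treated finite alphabets in [2]. We know of no other proof of the theorem. From theirs we keep the uniform prior on a sphere, the Neyman-Pearson comparison given the training data, and the distinction between near and distant alternatives.

Our other ingredients are classical. Averaging power over spheres goes back to Wald [3], and the hyperbolic-cosine argument is standard without training; see e.g. [4]. Lemma 2 below is Le Cam's third lemma, combined with the compactness step that begins the usual proof of the representation theorem [5, Chapters 6, 7 and 15]. We prove it in full. Comparing experiments by adding noise is Blackwell's idea [6]. The uniformity over balls in Lemma 4 is a special case of a theorem of Ranga Rao [7], which we prove directly. Proposition 1 is in the spirit of Le Cam's one-step estimators.

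Related problems have been studied through error exponents: competitive minimax testing in [8], and testing with training sequences in [9], [10]. Here the error probabilities tend to constants.

### D. Paper Organization

Section II fixes notation and Section III treats the NLP. Section IV recalls the asymptotic criterion, and Section V presents the theorem. The remaining proofs are in the two appendices.

## II. DEFINITIONS AND PRELIMINARIES

### A. Basic Notation

We write $\rightsquigarrow$ for convergence in distribution. The symbols $o_p(1)$ and $O_p(1)$ denote sequences that tend to zero, or are bounded, in probability. The standard normal tail function is $Q$, and

$$\ell_\mu(z)=\exp\left(\mu^tz-\tfrac12\|\mu\|^2\right)$$

is the density of $\mathcal N_k(\mu,I)$ relative to $\mathcal N_k(0,I)$.

Besides the Neyman-Pearson lemma, Slutsky's lemma and the continuous mapping theorem, we use three standard facts [5, Chapter 2]:

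- (Prokhorov) A sequence that is bounded in probability has a subsequence converging in distribution.
- (Portmanteau) If $U_n\rightsquigarrow U$ and $g\ge0$ is continuous, then $\liminf Eg(U_n)\ge Eg(U)$.
- (Pólya) If real variables converge in distribution to a law without atoms, their distribution functions converge uniformly.

### B. Discriminant Rules and Error Probabilities

Let $(\Pi_\theta\mid\theta\in\Theta)$, $\Theta\subseteq\mathbb R^k$, be a family of random processes, and let $\Pi_\theta^{(n)}$ be the law of the first $n$ samples. The null parameter $\theta_0$ is an inner point of $\Theta$. All other parameters are *alternatives*.

We observe a training sequence $\mathbf X$ of length $n_X=n_X(n)$ and a test sequence $\mathbf Y$ of length $n$. "Under $(\theta',\theta)$" means that $(\mathbf X,\mathbf Y)\sim\Pi_{\theta'}^{(n_X)}\times\Pi_\theta^{(n)}$. For an unknown alternative $\theta$, the hypotheses are $\mathcal H_0:(\theta,\theta_0)$ and $\mathcal H_1:(\theta,\theta)$.

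A *rule* $R_n$ is a possibly randomized function of $(\mathbf X,\mathbf Y)$ with values in $\{0,1\}$. Its conditional false-alarm probability and its missed-detection probability are

$$p_{\rm FA}(R_n\mid\boldsymbol x)=P(R_n(\boldsymbol x,\mathbf Y)=1;\theta_0),\qquad p_{\rm MD}(R_n;\theta)=P(R_n=0;\theta,\theta).$$

The prescribed significance level is $\alpha\in(0,1)$.

## III. UNIVERSAL MINIMAX IN THE NORMAL MODEL

Fix $\rho\ge0$. Let $W,Z$ be independent $\mathcal N_k(0,I)$ vectors under a probability measure $P$, on a space that may carry further variables. Put $A=\sqrt\rho\,W$.

For $a\in\mathbb R^k$, let $t(a)$ be the unique number with $P(\|a+Z\|\ge t(a))=\alpha$, and let

$$\varphi(a,y)=1_{\{\|a+y\|\ge t(a)\}}.$$

Since $\|a+Z\|\le\|b+Z\|+\|a-b\|$, we have

$$t(a)\le t(b)+\|a-b\|.\tag{2}$$

In particular, $t$ is continuous.

Let $P_\mu$ be the measure whose density relative to $P$ is

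$$\ell_{\sqrt\rho\mu}(W)\,\ell_\mu(Z)=\exp\left(\mu^t(A+Z)-\tfrac{1+\rho}{2}\|\mu\|^2\right).\tag{3}$$

Under $P_\mu$, the vectors $A\sim\mathcal N_k(\rho\mu,\rho I)$ and $Z\sim\mathcal N_k(\mu,I)$ are independent. They play the roles of $\rho X$ and $Y$ under $\mathcal H_1$, and $\varphi(A,Z)$ is the test (1). By rotation invariance, its missed-detection probability depends on $\mu$ only through $d=\|\mu\|$:

$$\beta(d)=P_\mu(\varphi(A,Z)=0)=1-E_\mu\left[Q_{(k),\|A+\mu\|^2}\left(Q^{-1}_{(k),\|A\|^2}(\alpha)\right)\right].\tag{4}$$

Here $Q_{(k),\eta}$ is the $\chi^2$ tail function with $k$ degrees of freedom and non-centrality $\eta$. The last expression follows by conditioning on $A$. It serves only to identify $\beta(d)$ with $\underline p^{\rm umm}_{\rm MD}(\alpha,d,\rho,k)$ of [1, Eq. (18)]. We set $\beta(\infty)=0$.

*Lemma 1:*

(a) Let $R$ take values in $\{0,1\}$, with $E[R\mid W]\le\alpha$ almost surely under $P$. For every $0\le d<\infty$ there is a $\mu$ with $\|\mu\|=d$ and $P_\mu(R=0)\ge\beta(d)$.

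(b) The function $\beta$ is non-increasing.

The proof is in Appendix A. Together, the two parts say that (1) is minimax over every set $\{\|\mu\|\ge d\}$, among rules whose false-alarm probability is at most $\alpha$ for each $x$. This recovers [1, Theorem 1].

## IV. ASYMPTOTIC UNIVERSAL MINIMAX

We recall the criterion of [1]. Let $p^*_n(\alpha;\theta)$ be the least missed-detection probability of a level-$\alpha$ test between $\Pi_{\theta_0}^{(n)}$ and a known $\Pi_\theta^{(n)}$.

*Definition 1:* A sequence of alternatives $\{\theta'_n\}$ is *no harder* than $\{\theta_n\}$ if

$$\limsup p_n^*(\alpha;\theta'_n)\le\limsup p_n^*(\alpha;\theta_n)\quad\text{for all }\alpha\in(0,1).$$

The model is *asymptotically degraded* if any two sequences are comparable. A *minimax set* consists of all sequences that are no harder than a given one.

*Definition 2:* Rules $R_n$ have *guaranteed asymptotic level* $\alpha$ if $\limsup p_{\rm FA}(R_n\mid\mathbf X)\le\alpha$ almost surely, whichever sequence of alternatives generates the training data.

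It will not matter how the training sequences for different $n$ are placed on one probability space.

*Definition 3:* In an asymptotically degraded model, rules with guaranteed asymptotic level $\alpha$ are *AUMM* if, for every minimax set $\mathcal S$, they minimize

$$\sup_{\{\theta_n\}\in\mathcal S}\ \limsup_{n\to\infty}p_{\rm MD}(R_n;\theta_n)\tag{5}$$

among all such rules. The minimum is the *AUMM performance* on $\mathcal S$.

## V. AUMM PERFORMANCE OF LAN MODELS

### A. Background

*1) Local parameters:* Let $r_n$ be invertible matrices with $r_n^{-1}\to0$. Let $J$ be positive definite, with symmetric square root $J^{1/2}$. Define

$$\lambda_n(\theta)=J^{1/2}r_n(\theta-\theta_0).$$

For a sequence $\{\theta_n\}$ we write $\mu_n=\lambda_n(\theta_n)$ and $d_n=\|\mu_n\|$. Since $\theta_0$ is an inner point, every $\mu\in\mathbb R^k$ is the limit of $\mu_n$ for some sequence of alternatives.

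*Definition 4:* The model is *LAN* at $\theta_0$, with norming matrices $r_n$ and information matrix $J$, if there are statistics $Z_n=Z_n(\mathbf Y)$ such that, under $\theta_0$, we have $Z_n\rightsquigarrow\mathcal N_k(0,I)$ and

$$\frac{L_{\theta_n}(\mathbf Y)}{L_{\theta_0}(\mathbf Y)}=\ell_\mu(Z_n)\,e^{o_p(1)}\quad\text{whenever }\mu_n\to\mu.\tag{6}$$

Here $L_\theta$ is the likelihood. This is [1, Definition 13], with $Z_n=J^{-1/2}u_n$.

Throughout this section the model is LAN and, as in [1],

$$r_{n_X}r_n^{-1}\to\sqrt\rho\,I\quad\text{for some }\rho\ge0.\tag{7}$$

Consequently,

$$\lambda_{n_X}=G_n\lambda_n,\qquad G_n=J^{1/2}r_{n_X}r_n^{-1}J^{-1/2}\to\sqrt\rho\,I.\tag{8}$$

We may assume that $n_X\to\infty$. For $\rho>0$ this is forced, since (7) gives $r_{n_X}^{-1}\to0$. For $\rho=0$, replace $n_X$ by $\max\{n_X,j_n\}$, where $j_n\to\infty$ so slowly that $r_{j_n}r_n^{-1}\to0$, and let the rules ignore the added samples.

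Conditions such as (6), which are imposed on all sequences of parameters, also hold along any blocklengths tending to infinity. Indeed, it suffices to check them along strictly increasing subsequences, where the missing indices can be filled in.

*2) Change of measure:* Let $W_n=Z_{n_X}(\mathbf X)$. The next lemma is proved in Appendix B.

*Lemma 2:* Let $R_n$ be any rules. Every subsequence has a further subsequence, and an associated triple $(W,Z,R)$ with $W,Z$ independent standard normal and $R\in\{0,1\}$, along which the following holds. If $\lambda_n(\theta'_n)\to\nu$ and $\lambda_n(\theta_n)\to\mu$, then for all bounded continuous $f$,

$$E[f(W_n,Z_n,R_n);\theta'_n,\theta_n]\to E\left[f(W,Z,R)\,\ell_{\sqrt\rho\nu}(W)\,\ell_\mu(Z)\right].\tag{9}$$

Taking $f$ to depend on $Z_n$ alone gives

$$Z_n\rightsquigarrow\mathcal N_k(\mu,I)\ \text{ under }\theta_n,\quad\text{whenever }\mu_n\to\mu.\tag{10}$$

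*3) Estimation:* The test uses estimators with two properties.

*Definition 5:* Estimators $\hat\theta_n$ are *uniformly $r_n$-consistent* if

$$\lim_{M\to\infty}\limsup_{n\to\infty}\ \sup_{\theta\in\Theta}P\left(\|\lambda_n(\hat\theta_n)-\lambda_n(\theta)\|>M;\theta\right)=0.$$

They are *efficient at $\theta_0$* if, for every sequence $\theta_n\in\Theta$ with $\mu_n$ convergent,

$$\lambda_n(\hat\theta_n)-\mu_n\rightsquigarrow\mathcal N_k(0,I)\ \text{ under }\theta_n.\tag{11}$$

Condition (11) is the usual notion of a best regular estimator [5, Chapter 8]. It is the property used in [1, Eq. (60)].

### B. Main Result

Call a subsequence *settled* if along it either $\mu_n$ converges or $d_n\to\infty$. Every subsequence contains a settled one. Hence, if $b$ is non-increasing on $[0,\infty]$ and $b_n\to b(\lim d_n)$ along every settled subsequence, then

$$\limsup b_n=b(\liminf d_n).\tag{12}$$

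We first use this to identify the minimax sets.

*Lemma 3:* If uniformly $r_n$-consistent estimators exist, then the model is asymptotically degraded, and its minimax sets are

$$\tilde\Theta[d]=\left\{\{\theta_n\}\subseteq\Theta\setminus\{\theta_0\}\ \middle|\ \liminf d_n\ge d\right\},\qquad0\le d\le\infty.$$

*Proof:* Let $b(\Delta)=Q(\Delta-Q^{-1}(\alpha))$. For every $\alpha$, this function is strictly decreasing on $[0,\infty]$. By (12), it suffices to show that $p_n^*(\alpha;\theta_n)\to b(\lim d_n)$ along settled subsequences.

Suppose that $\mu_n\to\mu=\Delta e$, with $\Delta\ge0$ and $\|e\|=1$. Apply Lemma 2 to the optimal tests, with $\theta'_n=\theta_0$. The limit satisfies $ER\le\alpha$, and $p^*_n$ tends to $E[(1-R)\ell_\mu(Z)]$ along the extracted subsequence. By the Neyman-Pearson lemma, this is at least $b(\Delta)$. Conversely, for $z>Q^{-1}(\alpha)$, the test that rejects when $e^tZ_n>z$ has level $\alpha$ for large $n$. By (10), its missed-detection probability tends to $Q(\Delta-z)$. Now let $z\downarrow Q^{-1}(\alpha)$.

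Suppose that $d_n\to\infty$. Reject when $\|\lambda_n(\hat\theta_n)\|>M$, for a large constant $M$. By uniform consistency, this test eventually has level $\alpha$, and its missed-detection probability tends to $0=b(\infty)$. ∎

Given estimators $\hat\theta_n$, put $\hat\mu_{x,n}=\lambda_n(\hat\theta_{n_X}(\mathbf X))$ and $\hat\mu_{y,n}=\lambda_n(\hat\theta_n(\mathbf Y))$. The rule of [1, Eq. (31)] is

$$\underline R_n=\varphi(\rho\hat\mu_{x,n},\hat\mu_{y,n}).\tag{13}$$

*Theorem 1 (Bell and Kochman [1, Theorem 2]):* Let the model be LAN at $\theta_0$ with non-singular information, and let (7) hold for some $\rho\ge0$. Let $\hat\theta_n$ be uniformly $r_n$-consistent and efficient at $\theta_0$. Then the rule (13) is AUMM with guaranteed asymptotic level $\alpha$, and the AUMM performance on every minimax set $\tilde\Theta[d]$ equals $\beta(d)$.

The direct and converse parts are the next two lemmas, which are proved in Appendix B.

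*Lemma 4 (Achievability):* Under the conditions of Theorem 1,

$$\sup_{\boldsymbol x}\left|p_{\rm FA}(\underline R_n\mid\boldsymbol x)-\alpha\right|\to0.\tag{14}$$

Moreover, $\limsup p_{\rm MD}(\underline R_n;\theta_n)=\beta(\liminf d_n)$ for every sequence of alternatives.

*Lemma 5 (Lower bound):* Suppose that rules $R_n$ satisfy

$$E\left[\big(p_{\rm FA}(R_n\mid\mathbf X)-\alpha\big)^+\right]\to0,\qquad\mathbf X\sim\Pi^{(n_X)}_{\theta'_n},\tag{15}$$

for some sequence $\theta'_n\in\Theta$ with $\lambda_n(\theta'_n)$ convergent. Then for every $0\le d<\infty$ there are alternatives with $d_n\to d$ and $\limsup p_{\rm MD}(R_n;\theta_n)\ge\beta(d)$.

*Proof of Theorem 1:* Lemma 3 gives degradedness and the minimax sets. By Lemmas 4 and 1(b), the rule (13) has guaranteed asymptotic level $\alpha$, and its worst-case error (5) on $\tilde\Theta[d]$ is at most $\beta(d)$.

Any rules with guaranteed asymptotic level $\alpha$ satisfy (15), by bounded convergence. By Lemma 5, their worst-case error is at least $\beta(d)$ for finite $d$. For $d=\infty$ this bound is trivial. ∎

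The same proof applies to any definition of guaranteed level that lies between (14) and (15). For example, the inequality in Definition 2 may be required for every infinite training sequence, or for $\Pi_{\theta_0}$-almost every one.

### C. Discussion: The Efficiency Assumption

The wording of [1, Definition 14] requires (11) only for $\theta_n=\theta_0$. The following proposition, proved in Appendix B, shows that Theorem 1 covers every model admitted by that wording.

*Proposition 1:* If uniformly $r_n$-consistent estimators exist, then there are uniformly $r_n$-consistent estimators that satisfy (11).

Thus, under the hypotheses of [1] as written, the AUMM performance is $\beta(d)$ and is attained by a rule of the form (13). For this conclusion, efficiency need not be assumed at all. However, one cannot insert into (13) an arbitrary estimator with the correct null limit.

*Example 1:* Take i.i.d. $\mathcal N(\theta,1)$ samples, with $\theta_0=0$, $r_n=\sqrt n$, $n_X=1$ and $\alpha=1/2$. Then $\rho=0$ and $Z_n=\sqrt n\,\bar Y$. Let $H(s)=P(|Z|\le s)$, and define

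$$\psi(z)=\begin{cases}\operatorname{sign}(z)\,H^{-1}\big(H(6)-H(|z|)\big),&|z|<6,\\ z,&|z|\ge6.\end{cases}$$

Since $H(|Z|)$ is uniform and independent of the sign of $Z$, we have $\psi(Z)\sim\mathcal N(0,1)$. Also, $|\psi(z)-z|\le6$. So $\hat\theta_n=\psi(Z_n)/\sqrt n$ is uniformly $r_n$-consistent and has exactly the required law under $\theta_0$.

With this estimator, (13) accepts whenever $t(0)\le|Z_n|<6$, where $t(0)=H^{-1}(1/2)\approx0.674$. Against $\theta_n=3/\sqrt n$, its missed-detection probability therefore exceeds $0.98$, whereas $\beta(3)<0.02$.

## APPENDIX A
## PROOFS FOR SECTION III

### A. Proof of Lemma 1(a)

Let $\sigma$ be the uniform probability measure on the sphere $\|\mu\|=d$. It is invariant under orthogonal maps, including $\mu\mapsto-\mu$. Hence the $\sigma$-average of the density (3) is $F(\|A+Z\|)$, where

$$F(s)=e^{-(1+\rho)d^2/2}\int\cosh(s\,\mu^{(1)})\,\sigma(d\mu)$$

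and $\mu^{(1)}$ is the first coordinate of $\mu$. The function $F$ is non-decreasing on $[0,\infty)$.

Let $R^*=\varphi(A,Z)$, so that $E[R^*\mid W]=\alpha$. Checking the cases $R^*=1$ and $R^*=0$ gives

$$(R-R^*)\,F(\|A+Z\|)\le(R-R^*)\,F(t(A)).$$

The left side is integrable, since $F(\|A+Z\|)$ has mean one. Given $W$, the right side has conditional expectation $F(t(A))\,(E[R\mid W]-\alpha)\le0$. So the left side has non-positive mean. By Fubini's theorem, this says that

$$\int P_\mu(R=1)\,\sigma(d\mu)\le\int P_\mu(R^*=1)\,\sigma(d\mu)=1-\beta(d).$$

Some $\mu$ on the sphere therefore has $P_\mu(R=0)\ge\beta(d)$. ∎

### B. Proof of Lemma 1(b)

Fix $0\le c\le1$ and put $s=\sqrt{1-c^2}$. Let $(A',Z')$ be a copy of $(A,Z)$, independent of $(W,Z)$ under $P$, and set

$$R=\varphi(cA+sA',\,cZ+sZ').$$

Under $P$, the second argument is standard normal and independent of $(W,A')$, so $E[R\mid W]=\alpha$. Under $P_\mu$, the two arguments have the law that $(A,Z)$ has under $P_{c\mu}$. Thus $P_\mu(R=0)=\beta(c\|\mu\|)$, and part (a) gives $\beta(cd)\ge\beta(d)$. ∎

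## APPENDIX B
## PROOFS FOR SECTION V

### A. Proof of Lemma 2

Under $(\theta_0,\theta_0)$, the vectors $W_n$ and $Z_n$ are independent and asymptotically standard normal. By Prokhorov's theorem, $T_n=(W_n,Z_n,R_n)\rightsquigarrow T=(W,Z,R)$ along a further subsequence. This choice does not involve $\theta'_n$ or $\theta_n$.

Let $V_n$ be the likelihood ratio of $(\theta'_n,\theta_n)$ to $(\theta_0,\theta_0)$. It is the product of the ratios for $\mathbf X$ and for $\mathbf Y$. By (6), (8) and Slutsky's lemma, under $(\theta_0,\theta_0)$,

$$(T_n,V_n)\rightsquigarrow(T,V),\qquad V=\ell_{\sqrt\rho\nu}(W)\,\ell_\mu(Z).$$

It suffices to treat continuous $f$ with $0\le f\le1$. Discarding the set where the null likelihood vanishes, and then using the portmanteau inequality, we get

$$\liminf E[f(T_n);\theta'_n,\theta_n]\ge\liminf E[f(T_n)V_n;\theta_0,\theta_0]\ge E[f(T)V].$$

Since $EV=1$, the same inequality for $1-f$ gives the matching upper bound. ∎

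### B. Proof of Lemma 4

*False alarm.* For (14), it suffices to show that

$$P(\|a_n+\hat\mu_{y,n}\|\ge t(a_n);\theta_0)\to\alpha$$

for every deterministic sequence $a_n$. Passing to subsequences, we may assume either that $a_n\to a$, or that $\|a_n\|\to\infty$ and $a_n/\|a_n\|\to e$. The 1-Lipschitz functions $h_n(y)=\|a_n+y\|-\|a_n\|$ then converge uniformly on compact sets, to $h(y)=\|a+y\|-\|a\|$ or $h(y)=e^ty$ respectively.

Under $\theta_0$ we have $\hat\mu_{y,n}\rightsquigarrow Z$. So both $h_n(\hat\mu_{y,n})$ and $h_n(Z)$ converge in distribution to $h(Z)$, which has no atoms. By Pólya's theorem, their tail functions differ uniformly by $o(1)$. At the point $t(a_n)-\|a_n\|$, the tail of $h_n(Z)$ equals $\alpha$. This proves (14).

*Missed detection.* Work under $(\theta_n,\theta_n)$, and write

$$\underline R_n=\varphi(\rho\mu_n+\xi_n,\ \mu_n+\zeta_n),\qquad\xi_n=\rho(\hat\mu_{x,n}-\mu_n),\quad\zeta_n=\hat\mu_{y,n}-\mu_n.$$

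The errors $\xi_n$ and $\zeta_n$ are independent. If $\rho=0$, then $\xi_n=0$. Otherwise, (8) gives

$$\xi_n=\rho G_n^{-1}\big(\lambda_{n_X}(\hat\theta_{n_X})-\lambda_{n_X}(\theta_n)\big),\qquad\rho G_n^{-1}\to\sqrt\rho\,I.$$

By (12) and Lemma 1(b), we need only consider settled subsequences.

If $\mu_n\to\mu$, then efficiency gives $\xi_n\rightsquigarrow\mathcal N_k(0,\rho I)$ and $\zeta_n\rightsquigarrow\mathcal N_k(0,I)$. The arguments of $\varphi$ therefore converge in distribution to $(A,Z)$ under $P_\mu$. The function $\varphi$ is continuous off the set $\{\|a+y\|=t(a)\}$, which has probability zero in this limit, as is seen by conditioning on $A$. Hence $p_{\rm MD}(\underline R_n;\theta_n)\to\beta(\|\mu\|)$.

If $d_n\to\infty$, note that by (2) the event $\underline R_n=0$ implies

$$\|(1+\rho)\mu_n+\xi_n+\zeta_n\|<\|\rho\mu_n+\xi_n\|+t(0).$$

By the triangle inequality, this implies

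$$d_n<t(0)+2\|\xi_n\|+\|\zeta_n\|.$$

The right side is $O_p(1)$ by uniform consistency. Hence $p_{\rm MD}(\underline R_n;\theta_n)\to0=\beta(\infty)$. ∎

### C. Proof of Lemma 5

Take a subsequence and a triple $(W,Z,R)$ from Lemma 2, and let $\nu=\lim\lambda_n(\theta'_n)$. Let $g:\mathbb R^k\to[0,1]$ be continuous. Since $W_n$ is a function of $\mathbf X$, under $(\theta'_n,\theta_0)$ we have

$$E[g(W_n)(R_n-\alpha)]=E\big[g(W_n)\big(p_{\rm FA}(R_n\mid\mathbf X)-\alpha\big)\big]\le E\big[\big(p_{\rm FA}(R_n\mid\mathbf X)-\alpha\big)^+\big].$$

By (9) and (15), it follows that

$$E\big[g(W)\,\ell_{\sqrt\rho\nu}(W)\,(R-\alpha)\big]\le0.$$

Such functions $g$ approximate indicators of Borel sets in $L^1$ of any finite Borel measure, so the inequality also holds for indicators. Since $\ell_{\sqrt\rho\nu}>0$, we conclude that $E[R\mid W]\le\alpha$ almost surely.

Lemma 1(a) now provides $\mu$ with $\|\mu\|=d$ and $P_\mu(R=0)\ge\beta(d)$. Choose alternatives $\theta_n$ with $\mu_n\to\mu$. Applying (9) under $(\theta_n,\theta_n)$, we obtain along the subsequence

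$$p_{\rm MD}(R_n;\theta_n)\to P_\mu(R=0)\ge\beta(d).$$

This proves the lemma. ∎

### D. Proof of Proposition 1

Let $\hat\theta_n$ be uniformly $r_n$-consistent. By (10), Pólya's theorem and compactness of balls, for each fixed $j$,

$$\varepsilon_n(j)=\sup_{\|\lambda_n(\theta)\|\le2j}\ \sup_{M\ge0}\big|P(\|Z_n-\lambda_n(\theta)\|>M;\theta)-P(\|Z\|>M)\big|\to0.$$

Choose $j_n\to\infty$ so slowly that $\varepsilon_n(j_n)\to0$. Set $\tilde\theta_n=\lambda_n^{-1}(Z_n)$ if this point lies in $\Theta$ and $\|\lambda_n(\hat\theta_n)\|\le j_n$. Otherwise set $\tilde\theta_n=\hat\theta_n$.

If $\mu_n$ converges, then $Z_n$ and $\lambda_n(\hat\theta_n)$ are $O_p(1)$ under $\theta_n$. The first case thus occurs with probability tending to one, and (10) gives (11) for $\tilde\theta_n$.

For consistency, let $j_n\ge M$. If $\|\lambda_n(\theta)\|>2j_n$, the first case can occur only when $\|\lambda_n(\hat\theta_n)-\lambda_n(\theta)\|>M$. For all other $\theta$, the error of $Z_n$ is controlled by $\varepsilon_n(j_n)$. So for every $\theta$,

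$$P(\|\lambda_n(\tilde\theta_n)-\lambda_n(\theta)\|>M;\theta)\le P(\|\lambda_n(\hat\theta_n)-\lambda_n(\theta)\|>M;\theta)+P(\|Z\|>M)+\varepsilon_n(j_n).$$

Take the supremum over $\theta$, let $n\to\infty$, and then let $M\to\infty$. ∎

## REFERENCES

[1] M. Bell and Y. Kochman. On universality and training in binary hypothesis testing. *IEEE Trans. Inform. Theory*, 67, 2021. All numbering and comments here refer to the version arXiv:2004.01744.

[2] M. Bell and Y. Kochman. On composite binary hypothesis testing with training data. In *Annual Allerton Conference on Communication, Control, and Computing*, 2017.

[3] A. Wald. Tests of statistical hypotheses concerning several parameters when the number of observations is large. *Trans. Amer. Math. Soc.*, 54(3):426–482, 1943.

[4] A. B. Kock and D. Preinerstorfer. Superconsistency of tests in high dimensions. arXiv:2106.03700, 2021.

[5] A. W. van der Vaart. *Asymptotic Statistics*. Cambridge University Press, 1998.

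[6] D. Blackwell. Equivalent comparisons of experiments. *Ann. Math. Statist.*, 24(2):265–272, 1953.

[7] R. Ranga Rao. Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.*, 33(2):659–680, 1962.

[8] M. Feder and N. Merhav. Universal composite hypothesis testing: a competitive minimax approach. *IEEE Trans. Inform. Theory*, 48(6):1504–1517, 2002.

[9] M. Gutman. Asymptotically optimal classification for multiple tests with empirically observed statistics. *IEEE Trans. Inform. Theory*, 35(2):401–408, 1989.

[10] P. Boroumand and A. Guillén i Fàbregas. Universal Neyman–Pearson classification with a partially known hypothesis. *Information and Inference: A Journal of the IMA*, 13:iaae010, 2024.
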